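\documentclass[aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\Ima}{\mathrm{Im}\,}

\begin{document}
\title{Stable acoustic event horizons in multicharged persistent currents \\ of atomic Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate analytically the stability of quantized superflows with black hole and white hole horizons in a thin ring. For a class of exact stationary flows, the Bogoliubov equations do not mix positive and negative wave numbers. This selection rule gives an explicit stability criterion. It also leads to a family of flows with arbitrarily large peak Mach number which, at topological charge $m$, are linearly stable outside a fraction $O(m^{-2}\ln m)$ of the parameter range. Almost every Mach profile of the family is stable for all sufficiently large $m$, although the number of negative-energy modes grows without bound. These flows require a modulated coupling strength. For uniform coupling, stability is proved for most weakly transonic flows with a cosine density profile.
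\end{abstract}

\maketitle

\section{Introduction}

Persistent currents with quantized circulation are among the clearest signs of superfluidity. In atomic Bose-Einstein condensates (BECs) the trap and the interaction can be shaped at will, so that such a current can be driven through the speed of sound. As Unruh showed \cite{Unruh}, the sonic point acts on phonons as an event horizon, and the associated Hawking radiation has been reported in ultracold gases \cite{Steinhauer}.

A ring needs no source or sink of atoms, but its black hole horizon is always accompanied by a white hole horizon. The supersonic region between them traps negative-energy phonons, and their repeated scattering can amplify Hawking radiation exponentially. This is the black hole laser \cite{CJ,FP}. Stability is therefore the first question to ask about a transonic ring.

Garay \emph{et al.} \cite{Garay} computed the Bogoliubov spectrum at charge $m=7$ and found stable domains crossed by thin fingers of instability. Jain \emph{et al.} \cite{Jain} found broad instabilities in a double de Laval nozzle. Yakimenko \emph{et al.} \cite{source} observed long-lived horizons in three-dimensional simulations with $m=18$, and Hawking correlations in a ring were later simulated in Ref.~\cite{Yatsuta}. These stability results are numerical and concern particular parameters. We know of no proof of stability in the limit $m\to\infty$, where the supersonic region contains many healing lengths and the analogy with gravity becomes accurate.

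Our goal is to give such a proof for the one-dimensional Gross-Pitaevskii (GP) equation with its full dispersion. The starting idea has two precedents. Conformal field theories with a single-harmonic (M\"obius) velocity profile have horizons and yet leave the vacuum invariant \cite{Lapierre}. A convection-diffusion operator with a sine coefficient splits into two tridiagonal matrices on positive and negative Fourier modes \cite{Davies}. We show that the Bogoliubov equations admit such a splitting, and we control the resonances that it leaves.

The model is set up in Sec.~\ref{SecModel}. Section \ref{SecRule} contains the selection rule and the explicit criterion. In Sec.~\ref{SecBH} we prove the main result, Theorem~\ref{T2}, and then treat uniform coupling.

\section{Model}\label{SecModel}

In a tight toroidal trap the condensate obeys
\begin{equation}\label{GPE}
i\partial_t\Psi=\left[-\tfrac12\partial_x^2+V(x)+g(x)|\Psi|^2\right]\Psi,\qquad \oint|\Psi|^2dx=2\pi .
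\end{equation}
We set $\hbar=M=1$, take a unit of length of the order of the ring radius, and absorb the atom number into $g$. The coupling can be modulated through the transverse confinement or a Feshbach resonance, as is often assumed in this subject \cite{Carusotto,Yatsuta}.

A stationary flow $\Psi=\sqrt n\exp(i\int v\,dx-i\mu t)$ has constant current $J=nv>0$ and sound speed $c=\sqrt{gn}$. We use the mass coordinate $y=\int n\,dx\in[0,2\pi)$ and write $w=n^2$. As in Ref.~\cite{Garay}, the flow is prescribed and the trap is read off. Any smooth positive periodic $w(y)$ and $c^2(y)$ give an exact solution of Eq.~(\ref{GPE}) with
\begin{equation}
g=\frac{c^2}{n},\qquad V=\mu-\frac{v^2}{2}-c^2+\frac{\partial_x^2\sqrt n}{2\sqrt n},
\end{equation}
provided the charge $m=(J/2\pi)\oint dy/w$ is an integer. The Mach number is $v/c=J/\sqrt{wc^2}$.

Let the density change by $n\eta$ and the phase by $\phi$. Linearization gives the Bogoliubov equations
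\begin{equation}\label{BdG}
(\partial_t+J\partial_y)\eta=-\partial_y(w\,\partial_y\phi),\qquad
(\partial_t+J\partial_y)\phi=-c^2\eta+\tfrac14\partial_y(w\,\partial_y\eta).
\end{equation}
We fix the atom number, $\oint\eta\,dy=0$, and discard the global phase. The flow is called \emph{linearly stable} if every solution is bounded for all real $t$ in the energy norm, whose square is $\oint(|\eta|^2+|\eta'|^2+|\phi'|^2)dy$.

Expand $\eta=\sum|k|^{1/2}\rho_ke^{iky}$ and $i\phi=\sum|k|^{-1/2}p_ke^{iky}$ over $k\ne0$, and put $K=\mathrm{diag}(k)$. A mode $f=(\rho,p)\propto e^{-i\omega t}$ satisfies
\begin{equation}\label{modes}
(\omega-JK)\rho=Xp,\qquad(\omega-JK)p=Y\rho,
\end{equation}
\begin{equation}\label{XY}
X_{kl}=\mathrm{sgn}(kl)\,|kl|^{1/2}w_{k-l},\qquad
Y_{kl}=|kl|^{1/2}\left[(c^2)_{k-l}+\tfrac14kl\,w_{k-l}\right],
\end{equation}
where the subscripts on $w$ and $c^2$ denote Fourier coefficients. Equivalently, $(H-\omega Q)f=0$, where the conserved Hermitian forms
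\begin{equation}\label{HQ}
H(f,f)=\oint\left[c^2|\eta|^2+\tfrac14w|\eta'|^2+w|\phi'|^2+2J\,\Rea(\bar\eta\phi')\right]\frac{dy}{2\pi},\qquad
Q(f,f)=2\,\Rea\langle\rho,p\rangle
\end{equation}
are the energy and the Bogoliubov norm. Complex conjugation of $(\eta,\phi)$ maps $k\to-k$, $\omega\to-\bar\omega$ and $Q\to-Q$.

Long supersonic regions are far from an energy minimum. Suppose $v^2-c^2\ge\Delta>0$ on an arc of length $\ell$ in $y$. Take real $\eta$ supported there with $\oint\eta\,dy=\oint(\eta/w)\,dy=0$, and set $\phi'=-J\eta/w$. The integrand of $H$ becomes $(c^2-v^2)\eta^2+w\eta'^2/4$. Counting Dirichlet modes on the arc shows that $H$ has at least
\begin{equation}\label{neg}
\frac{2\ell}{\pi}\sqrt{\Delta/\max w}-3
\end{equation}
negative directions.

For a lower bound, let $w_-=\min w$, $c_-=\min c$, $s=\sqrt{w_-}\,c_-$ and $\sigma_k=(s^2+w_-^2k^2/4)^{1/2}$. For real $\omega$, Eq.~(\ref{HQ}) gives
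\begin{equation}\label{lower}
(H-\omega Q)(f,f)\ge\sum_{k\neq0}\left[\frac{|k|\sigma_k^2}{w_-}|\rho_k|^2+|k|w_-|p_k|^2+2(Jk-\omega)\Rea(\bar\rho_kp_k)\right].
\end{equation}
The $k$th term is positive definite exactly when $|Jk-\omega|<|k|\sigma_k$. Otherwise it has at most one negative direction.

Call a mode \emph{neutral} if $Q(f,f)=0$. Since $H(f,f)=\omega Q(f,f)$, every mode with non-real $\omega$ is neutral. We need the following standard fact of Krein theory.

\begin{lemma}\label{L1}
If there is no neutral mode, the flow is linearly stable. If Eq.~(\ref{modes}) does not mix $k>0$ with $k<0$, it suffices that there be no neutral mode with $k>0$.
\end{lemma}

\emph{Proof.} Work in the whole energy space or in the sector $k>0$; the other sector follows by conjugation. The form $H-\omega Q$ is a compact perturbation of a form equivalent to the squared energy norm. It is invertible for non-real $\omega$, and hence, by the analytic Fredholm theorem, for some real $\omega_0$. The conserved form $[f,f']=(H-\omega_0Q)(f,f')$ is nondegenerate and has a finite number $d$ of negative directions.

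Pontryagin's theorem \cite{Bognar} states that a bounded operator, self-adjoint for such a form, has a $d$-dimensional invariant subspace on which the form is nonpositive. Apply it to the injective operator $(H-\omega_0Q)^{-1}Q$. If $d>0$, we obtain a mode with $[f,f]=(\omega-\omega_0)Q(f,f)\le0$. It is not neutral, so $\omega$ is real and $[f,f]<0$. Its orthogonal complement is invariant and has $d-1$ negative directions. After $d$ steps we have $d$ oscillating modes and a complement on which the conserved form is equivalent to the squared norm. $\square$

\section{Selection rule for phonons in a ring-shaped BEC}\label{SecRule}

A horizon mixes counter-propagating phonons of positive and negative norm, and these have opposite wave numbers. In this section we find flows in which the mixing cancels over the ring as a whole.

\begin{theorem}\label{T1}
Let $w(y)$ and $c^2(y)$ contain only the harmonics $0,\pm1$. Then the sectors $k>0$ and $k<0$ evolve independently. The flow is linearly stable if
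\begin{equation}\label{crit}
\max_{k\ge1}k(J-\sigma_k)<J+\sigma_1 .
\end{equation}
For $J>s$ this holds whenever
\begin{equation}\label{crit2}
J^2(1-s/J)^3<\tfrac{27}{16}\,w_-^2\,(1+s/J).
\end{equation}
\end{theorem}

\emph{Proof.} If $k>0>l$, then $k-l\ge2$, so $X_{kl}=Y_{kl}=0$. Thus $S=\mathrm{sgn}\,K$ commutes with the evolution, and $SQ$ is an additional integral of motion. Choose $\omega_*$ between the two sides of Eq.~(\ref{crit}). Then $|Jk-\omega_*|<k\sigma_k$ for all $k\ge1$. By Eq.~(\ref{lower}) and conjugation, the conserved form $H-\omega_*SQ$ is positive definite. By the compactness noted above it is equivalent to the squared energy norm, which proves stability.

If $\sigma_k<J$, then $J-\sigma_k\le(J^2-s^2-w_-^2k^2/4)/(J+s)$. Maximizing over real $k$ gives
\begin{equation}\label{max}
\max_{k\ge1}k(J-\sigma_k)\le\frac{4\,(J^2-s^2)^{3/2}}{3\sqrt3\,w_-(J+s)} .
\end{equation}
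The right side is less than $J+s$ exactly when Eq.~(\ref{crit2}) holds. $\square$

As an example take $m=18$, the charge used in Ref.~\cite{source}, with $w=1+0.2\cos y$ and $c^2=337.5\,w$. Then $J^2=311.04$, $J/s=1.2$, and the Mach number $0.96/(1+0.2\cos y)$ runs from $0.8$ to $1.2$. Condition (\ref{crit2}) reads $1.44<1.98$. This flow has two horizons and is linearly stable.

\section{Acoustic horizons in multicharged persistent currents}\label{SecBH}

Criterion (\ref{crit2}) allows a Mach excess of order $m^{-2/3}$. Beyond it, the trapped negative-energy phonons can resonate with phonons that move along the current, and the selection rule does not forbid this. Our aim is now to bound the total width of the resonances.

\subsection{Ring with a matched nozzle}

Backscattering of long waves vanishes when $n/c$ is constant, which is the usual impedance-matching condition. We impose it with a small dispersive correction:
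\begin{equation}\label{family}
w=1+b\cos y,\qquad c^2=\gamma^2w+\frac b8\cos y,\qquad J=m\sqrt{1-b^2},\qquad\gamma=\frac{J}{\mathcal M_0}.
\end{equation}
Here $0<b<1$, and $\mathcal M_0$ is set by the overall interaction strength. Up to $O(m^{-2})$ the Mach profile is $\mathcal M_0/(1+b\cos y)$, independent of $m$. For $|\mathcal M_0-1|<b$ and large $m$ there are two horizons, and the peak Mach number $\mathcal M_0/(1-b)$ can be made as large as desired.

Counter-propagating sound rays obey $dy/dt=J-nc$. To leading order both horizons therefore have surface gravity $\kappa=\gamma\sqrt{b^2-(\mathcal M_0-1)^2}\propto m$. The healing length is of order $1/m$, and the count (\ref{neg}) grows in proportion to $m$.

\begin{theorem}\label{T2}
Fix $b\in(0,1)$ and a compact interval $I\subset(0,\infty)$. There are constants $C$ and $m_0$ such that, for $m\ge m_0$, the flows (\ref{family}) have the following properties.

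(a) For every $\mathcal M_0\in I$, all frequencies satisfy $|\Ima\omega|\le Cm^{-2}$.

(b) The flow is linearly stable for all $\mathcal M_0\in I$ outside a set of measure at most $Cm^{-2}\ln m$.

Consequently, for almost every $\mathcal M_0>0$ the flow is linearly stable for all sufficiently large $m$.
\end{theorem}

Even at the exceptional parameters, the growth rate is thus only $O(m^{-3})$ in units of $\kappa$.

\emph{Proof.} Constants depend only on $b$ and $I$, and $m$ is large. Both $J$ and $\gamma$ are of order $m$. By Theorem~\ref{T1} we may restrict to $k\ge1$. All norms are in $\ell^2$.

\emph{Step 1: separation of the two branches.} Put $r=(\gamma^2+K^2/4)^{1/2}$. From Eq.~(\ref{XY}), $X_{kk}=k$ and $X_{k,k+1}=\frac b2\sqrt{k(k+1)}$. The term $b/8$ in Eq.~(\ref{family}) makes $Y=(r^2X+Xr^2)/2$. Define
\[
\alpha=\frac{r^{1/2}\rho+r^{-1/2}p}{\sqrt2},\qquad\beta=\frac{r^{1/2}\rho-r^{-1/2}p}{\sqrt2}.
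\]
Then $Q=\|\alpha\|^2-\|\beta\|^2$, and Eq.~(\ref{modes}) becomes
\begin{equation}\label{ab}
(h_+-\omega)\alpha=-D\beta,\qquad(h_--\omega)\beta=D\alpha,\qquad h_\pm=JK\pm Z .
\end{equation}
The matrices $Z$ and $D$ are the half-sum and half-difference of $r^{-1/2}Yr^{-1/2}$ and $r^{1/2}Xr^{1/2}$. They are real, symmetric and tridiagonal, with $Z_{kk}=kr_k$, $D_{kk}=0$ and
\[
Z_{k,k+1}=\frac b8\sqrt{\frac{k(k+1)}{r_kr_{k+1}}}\,(r_{k+1}+r_k)^2,\qquad
D_{k,k+1}=\frac b8\sqrt{\frac{k(k+1)}{r_kr_{k+1}}}\,(r_{k+1}-r_k)^2 .
\]

We have $0<r_{k+1}-r_k\le\min[\frac12,(2k+1)/(8\gamma)]$ and $\partial_\gamma r_k=\gamma/r_k$. Up to factors $1+O(1/m)$, uniformly in $k$, it follows that $Z_{k,k\pm1}=\frac b2\sqrt{k(k\pm1)}\,r_k$ and $\partial_\gamma Z_{k,k\pm1}=\frac b2\sqrt{k(k\pm1)}\,\gamma/r_k$. Fix $b'\in(b,1)$. Since $\sqrt{k-1}+\sqrt{k+1}\le2\sqrt k$, the off-diagonal sum in each row of $Z$, or of $\partial_\gamma Z$, is at most $b'$ times the diagonal entry. Hence, as quadratic forms,
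\begin{equation}\label{Z}
(1-b')Kr\le Z\le2Kr,\qquad\partial_\gamma Z\ge(1-b')\gamma K/r .
\end{equation}
Also
\begin{equation}\label{D}
D_{k,k+1}\le C\min(k/m,1)^3,\qquad\|Du\|^2\le Cm^{-2}\langle u,Zu\rangle .
\end{equation}
The second bound follows from the first and $\min(k/m,1)^6\le Ckr_k/m^2$. It implies that, for $\|u\|\le1$,
\begin{equation}\label{boot}
\langle u,Zu\rangle\le\|Du\|+O(m^{-2})\quad\Longrightarrow\quad\|Du\|=O(m^{-2}),\quad\|u\|=O(m^{-3/2}).
\end{equation}
Indeed, $z=\langle u,Zu\rangle$ obeys $z\le Cm^{-1}\sqrt z+Cm^{-2}$, so $z=O(m^{-2})$, while $Z\ge m/C$.

\emph{Step 2: a neutral mode requires a sharp resonance.} Let $\|\alpha\|=\|\beta\|=1$ solve Eq.~(\ref{ab}). We claim that $\omega$ lies within $O(m^{-2})$ of the spectrum of $h_-$ and of the spectrum of $h_+^N$. Here $h_+^N$ is the restriction of $h_+$ to $k\le N$, and $N=O(m)$ does not depend on $\omega$ or $\gamma$.

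By Eq.~(\ref{Z}), $h_+\ge J+(1-b')\gamma$ and $h_-\le JK-(1-b')K^2/2$. Taking scalar products of Eq.~(\ref{ab}) with $\alpha$ and $\beta$, and using $\|D\|\le C$, we find
\[
1<k_0\le Cm,\qquad k_0:=\Rea\omega/J .
\]

We next use a discrete decay estimate of Agmon type \cite{Agmon}. Let $\delta=(1-b')/2$ and $\theta=b'/(1-\delta)<1$. If $J(k-k_0)\ge-\delta kr_k$, the diagonal entry of $h_+-\omega$ has modulus at least $(1-\delta)kr_k$. Row $k$ of the first equation then gives
\begin{equation}\label{row}
|\alpha_k|\le\theta\max|\alpha_{k\pm1}|+C\min(k^2m^{-4},m^{-2})\max|\beta_{k\pm1}|,
\end{equation}
with $\alpha_0=\beta_0=0$. If $J(k-k_0)\le\delta kr_k$, the same holds with $\alpha$ and $\beta$ exchanged.

Below, $P$ projects on $k\le L$ and $P'=1-P$. If $L\ge\lfloor k_0\rfloor$, then $h_+-\Rea\omega\ge Z$ on the range of $P'$. If $L=\lfloor k_0\rfloor$, then also $\Rea\omega-h_-\ge Z$ on the range of $P$. Let $A$ be a large constant.

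\emph{Case $k_0\ge A\ln m$.} Take $L=\lfloor k_0\rfloor$. Both versions of Eq.~(\ref{row}) hold for $|k-k_0|\le a k_0$, with a small constant $a>0$. In this interval $M_k=\max(|\alpha_k|,|\beta_k|)\le1$ obeys $M_k\le\theta'\max M_{k\pm1}$, where $\theta'=(1+\theta)/2$. Iteration gives
\[
M_L,\ M_{L+1}\le(\theta')^{ak_0-2}\le m^{-4}
\]
for a suitable $A$. The matrix elements linking $L$ and $L+1$ are $O(m^2)$. Therefore $(P\alpha,P\beta)$ and $(P'\alpha,P'\beta)$ each satisfy Eq.~(\ref{ab}) up to $O(m^{-2})$.

Take the scalar product of the equation for $P\beta$ with $P\beta$, and of the equation for $P'\alpha$ with $P'\alpha$. The real parts give the hypothesis of Eq.~(\ref{boot}) for $u=P\beta$ and $u=P'\alpha$. Hence $P\alpha$ and $P'\beta$ have norms close to one, and the other two equations become
\[
(h_+-\omega)P\alpha=O(m^{-2}),\qquad(h_--\omega)P'\beta=O(m^{-2}).
\]

\emph{Case $k_0<A\ln m$.} Take $L=\lceil A'\ln m\rceil$, with $A'-A$ large. Equation (\ref{row}) holds for $k_0\le k\le2L$, and iteration gives
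\[
|\alpha_L|,\ |\alpha_{L+1}|\le\theta^{L-k_0-1}+CL^2m^{-4}\le C'L^2m^{-4}.
\]
Now $Z_{L,L+1}\le CLm$ and $\|PD\|=\|DP\|\le CL^3m^{-3}=O(m^{-2})$. Thus
\[
(h_+-\omega)P\alpha=O(m^{-2}),\qquad(h_+-\omega)P'\alpha=-P'D\beta+O(m^{-2}).
\]
The second relation lets us apply Eq.~(\ref{boot}) to $u=P'\alpha$. So $\|P\alpha\|$ is close to one, and $\|D\alpha\|\le\|DP\alpha\|+\|DP'\alpha\|=O(m^{-2})$. Therefore $(h_--\omega)\beta=O(m^{-2})$.

In both cases $L+1\le N$ for a suitable $N=O(m)$. Since $h_+^N$ and $h_-$ are self-adjoint, these approximate eigenvectors prove the claim. Their spectra are real, so (a) follows.

\emph{Step 3: total width of the resonances.} Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $h_+^N$, and $\zeta_1\ge\zeta_2\ge\dots$ those of $h_-$. By Lemma~\ref{L1} and Step 2, the flow is stable unless
\begin{equation}\label{res}
|\lambda_i(\gamma)-\zeta_j(\gamma)|\le Cm^{-2}
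\end{equation}
for some $i$ and some $j$ with $\zeta_j>0$. The min-max principle and the upper bound on $h_-$ restrict $j$ to $j\le2J/(1-b')$. By Eq.~(\ref{Z}), each $\zeta_j$ is nonincreasing in $\gamma$ at fixed $J$.

For $k\le N$ we have $r_k\le Cm$. Thus $JK\le h_+^N\le CmK$ and $\partial_\gamma h_+^N\ge K/C$. The $\lambda_i(\gamma)$ are continuous and piecewise analytic \cite{Kato}, and $\lambda_i\ge Ji$. The Hellmann-Feynman formula gives
\[
\partial_\gamma\lambda_i\ge\frac{\lambda_i}{Cm}\ge\frac{i}{C'} .
\]
For given $(i,j)$, condition (\ref{res}) therefore holds on a set of $\gamma$ of length at most $Cm^{-2}/i$. Summing over $i\le N$ and the $O(m)$ values of $j$ gives $Cm^{-1}\ln m$. Since $|d\mathcal M_0/d\gamma|\le C/m$, this proves (b).

Finally, $\sum_m m^{-2}\ln m$ converges. By the Borel-Cantelli lemma, almost every $\mathcal M_0\in I$ is exceptional for only finitely many $m$. Countably many intervals $I$ cover $(0,\infty)$. $\square$

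\subsection{Ring with uniform coupling}

In Refs.~\cite{Garay,Jain,source} only the potential is modulated. Then $c^2\propto\sqrt w$, and the selection rule cannot hold exactly for a nonuniform flow. It can, however, be broken in a single matrix element. Take
\begin{equation}\label{uniform}
n=1+\varepsilon\cos y,\qquad g=\gamma^2,\qquad J=m(1-\varepsilon^2)^{3/2}.
\end{equation}
The Mach number is $J/(\gamma n^{3/2})$. Horizons exist when $\gamma$ lies in the window $\Gamma=\big(J(1+\varepsilon)^{-3/2},\,J(1-\varepsilon)^{-3/2}\big)$, whose length is at least $3\varepsilon J$.

\begin{theorem}\label{T3}
There are constants $C$ and $m_0$ such that, for $m\ge m_0$ and $m^{-2}\le\varepsilon\le m^{-1}$, the flow (\ref{uniform}) is linearly stable for all $\gamma\in\Gamma$ outside a fraction $Cm^2\varepsilon^2$ of $\Gamma$.
\end{theorem}

For $\varepsilon=m^{-q}$ with $1<q<2$, this fraction tends to zero. On the middle third of $\Gamma$, the count (\ref{neg}) meanwhile grows as $m^{1-q/2}$.

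\emph{Proof.} The only higher harmonic is $w_{\pm2}=\varepsilon^2/4$. Write $H=H_0+W$, where $H_0$ preserves the two sectors. The remainder $W$ consists of $X_{1,-1}=-\varepsilon^2/4$, $Y_{1,-1}=-\varepsilon^2/16$ and their transposes.

\emph{Step 1: the uncoupled sectors.} On $\Gamma$ we have $0\le J-s\le C\varepsilon m$. By Eqs.~(\ref{lower}) and (\ref{max}), $H_0-\omega Q$ is positive definite on $k>0$ for $\Omega\le\omega\le3J/2$, where $\Omega=Cm^2\varepsilon^{3/2}\le Cm^{1/2}$. We may therefore use $G=H_0-JSQ$ as the scalar product, with norm $\|\cdot\|_G$.

Let $B$ and $U$ be the self-adjoint operators representing $Q$ and $W$ in this product. The operator $B$ is compact and preserves the sectors, while $U$ exchanges them. Positivity at $\omega=J/2$ and $3J/2$ gives $\|B\|_G\le2/J$. The terms $k=\pm1$ of Eq.~(\ref{lower}) give $G(f,f)\ge\sum_{k=\pm1}(c_-^2|\rho_k|^2+w_-|p_k|^2)$, so $\|U\|_G\le\varepsilon^2$.

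The uncoupled frequencies in the sector $k>0$ are $J+1/\tau$, where $\tau$ is an eigenvalue of $B$ in that sector. None lies in $[\Omega,3J/2]$. Denote those below $\Omega$ by $\zeta_1\ge\zeta_2\ge\dots$. They have $\tau<0$, and thus negative norm.

\emph{Step 2: the resonance condition.} Let $f=f_++f_-$ be a neutral mode, split by sectors, with $\|f\|_G=1$. Put $q_0=Q(f_+,f_+)=-Q(f_-,f_-)$. Then
\[
0=H(f,f)=1+2Jq_0+W(f,f).
\]
Hence $q_0\le-(1-\varepsilon^2)/(2J)$ and $\|f_\pm\|_G^2\ge J|q_0|/2\ge1/5$. The mode equation is
\begin{equation}\label{pm}
[1-(\omega\mp J)B]f_\pm=-Uf_\mp .
\end{equation}
Its scalar product with $f_\pm$ gives $\big|\,\|f_\pm\|_G^2\mp(\omega\mp J)q_0\big|\le\varepsilon^2$. Thus $|\Rea\omega|<J$ and $|\Ima\omega|\le3J\varepsilon^2$.

By Eq.~(\ref{pm}) and the spectral theorem, some eigenvalue $\tau$ of $B$ on $k>0$ satisfies $|1-(\omega-J)\tau|\le3\varepsilon^2$. The frequency $\zeta=J+1/\tau$ then obeys $|\zeta-\omega|\le3\varepsilon^2|\zeta-J|$. Since $|\omega-J|\le3J$, this gives $|\zeta-\omega|\le10J\varepsilon^2$. As $\Rea\omega<J$, it is one of the $\zeta_j$. By conjugation, $-\bar\omega$ is equally close to some $\zeta_{j'}$. Therefore
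\begin{equation}\label{res2}
|\zeta_j+\zeta_{j'}|\le20J\varepsilon^2,\qquad-\Omega_1<\zeta_j,\,\zeta_{j'}<\Omega,
\end{equation}
with $\Omega_1=\Omega+20J\varepsilon^2\le Cm^2\varepsilon^{3/2}$.

\emph{Step 3: counting.} The number of $\zeta_j>-\Omega_1$ equals the number of negative directions of $H_0+\Omega_1Q$ on $k>0$. By Eq.~(\ref{lower}), it is at most the number of $k$ with $\sigma_k<J+\Omega_1/k$. Such $k$ obey $k^2\le C(m^2\varepsilon+m^3\varepsilon^{3/2}/k)$, so $k\le Cm\sqrt\varepsilon$. At most $Cm^2\varepsilon$ pairs $(j,j')$ can thus occur in Eq.~(\ref{res2}).

The levels are piecewise analytic in $\gamma$ \cite{Kato}, with $\partial_\gamma\zeta_j=\partial_\gamma H_0(f,f)/Q(f,f)$ for the corresponding uncoupled mode $f$. The numerator is at least $2\gamma(1-\varepsilon)\|K^{1/2}\rho\|^2$ and the denominator is negative, so every level decreases. From $Xp=(\zeta_j-JK)\rho$ and $X\ge w_-K$ in the sector,
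\[
w_-\|K^{1/2}p\|\le(J+|\zeta_j|)\|K^{1/2}\rho\| .
\]
For $|\zeta_j|\le J$ this gives $|Q(f,f)|\le(4J/w_-)\|K^{1/2}\rho\|^2$, and hence $\partial_\gamma\zeta_j\le-1/3$.

Each pair therefore satisfies Eq.~(\ref{res2}) on a set of $\gamma$ of length at most $Cm\varepsilon^2$. The total is $Cm^3\varepsilon^3$, which is a fraction $Cm^2\varepsilon^2$ of $\Gamma$. Outside this set Lemma~\ref{L1} applies. $\square$

\section{Conclusions}

We have shown that a black hole and a white hole horizon on a ring need not form a laser, however many healing lengths separate them. When $n^2$ and $c^2$ are single harmonics of the mass coordinate, positive and negative wave numbers decouple exactly. With impedance matching, the remaining resonances occupy a fraction $O(m^{-2}\ln m)$ of the parameter range, and almost every Mach profile of the family is stable for all large charges. Within the thin-ring model, the robustness observed at $m=18$ in Ref.~\cite{source} thus has a rigorous counterpart at arbitrarily large charge and peak Mach number.

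The results concern linear stability in one dimension; transverse modes and nonlinear evolution are not covered. Theorem~\ref{T1} is fully explicit, while the constants in Theorems~\ref{T2} and \ref{T3} have not been evaluated. For uniform coupling the proof reaches only weakly transonic flows, and stability at fixed Mach contrast remains open in that case. The flows (\ref{family}) offer a stationary background on which Hawking correlations could be studied without exponential growth.

\end{document}
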